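\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Run}{\mathcal H}
\newcommand{\PH}{\mathbb P_{\mathcal H}}
\newcommand{\EH}{\mathbb E_{\mathcal H}}

\title{Stable partners under correlated random preferences:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-sided matching market, a woman may have different partners in different stable matchings. Gimbert, Mathieu and Mauras proved that if the women's lists are independent, regular and close to a common ranking, then the expected difference of rank between a woman's best and worst stable partners is bounded by a constant, whatever the men's lists are.

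We give a short proof of their theorem, in full generality and with a slightly smaller constant. Their proof computes a block of men around the woman's husband by a greedy algorithm, and dominates each end of the block by a stopped random walk. Ours needs only one end, and bounds the distance to it with a single linear inequality. The same estimate yields their second theorem, that almost everyone has at most one stable partner when the men's lists are uniform, with a second moment condition in place of exponential decay.
\end{abstract}

\section{Introduction}

A marriage market consists of men and women, each of whom ranks some members of the other side. A matching is stable if everyone accepts their partner and no man and woman would both rather be together. Gale and Shapley~\cite{GS} showed that the deferred acceptance algorithm always finds a stable matching.

There may be many others. The distance between a woman's best and worst stable partners measures how much the choice of a stable matching matters to her, and it limits what she can gain by misreporting her list~\cite{DGS}. Roth and Peranson~\cite{RP} found that the set of stable matchings is small in the market for medical residents, and named correlation between the lists as one possible cause.

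Gimbert, Mathieu and Mauras~\cite{GMM} turned this explanation into a theorem: strong correlation among the women is enough to keep each woman's stable partners close together in her list. This paper gives a simpler proof of that result (Theorem~\ref{thm:gap}). Their result on unique stable partners (Theorem~\ref{thm:unique}) then follows with little extra work.

\subsection{Definitions and main theorems}

\emph{Preference lists.}
There are $M$ men $m_1,\dots,m_M$ and $W$ women, and we put $N=\min(M,W)$. Each person $p$ has a strict order $\succ_p$ on the members of the other side and the option of staying single. Those ranked above that option are \emph{acceptable} to $p$, and they form the list of $p$. A list is \emph{complete} if it contains the whole other side.

\emph{Stability.}
We write $\nu(p)$ for the partner of $p$ in a matching $\nu$, with $\nu(p)=p$ if $p$ is single. The matching is \emph{stable} if nobody has an unacceptable partner and no pair $(m,w)$ satisfies both $w\succ_m\nu(m)$ and $m\succ_w\nu(w)$. Two persons matched together in some stable matching are \emph{stable partners}. The \emph{gap} of a woman who has a stable partner is the difference between the positions of her worst and best stable partners in her list.

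\emph{Random preferences.}
The sets of acceptable partners are fixed, and the women order theirs independently at random. The men's lists are called \emph{arbitrary} if they are chosen without seeing the women's random choices. We may then condition on them and regard them as fixed.

\begin{definition}[Regular distribution~\cite{GMM}]\label{def:regular}
A random list is \emph{regular} if all distinct acceptable partners $a_1,\dots,a_k$ satisfy
\[\P[a_1\succ a_2\mid a_2\succ\dots\succ a_k]\le\P[a_1\succ a_2]\]
whenever the conditioning event has positive probability.
\end{definition}

Correlation is measured against the ranking $m_1\succ\dots\succ m_M$. For $k\ge1$, let
\[u_k=\max_{w,i}\ \frac{\P[m_{i+k}\succ_w m_i]}{\P[m_i\succ_w m_{i+k}]},\]
where the maximum is over the $w$ and $i$ such that $m_i$ and $m_{i+k}$ are both acceptable to $w$, and is $0$ if there are none. We assume that every $u_k$ is finite, as otherwise there is nothing to prove. Put
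\[A=\sum_{k\ge1}ku_k,\qquad B=\sum_{k\ge1}k^2u_k,\qquad \Gamma=2A+Be^A.\]

\begin{restatable}{theorem}{thmgap}\label{thm:gap}
Let the women's lists be independent and regular, and let the men's lists be arbitrary. For every woman, conditionally on her having a stable partner, the expected gap is at most $\Gamma$. In particular, it is at most $(1+2e^A)B$.
\end{restatable}

The second bound is the main theorem of~\cite{GMM}. It follows from the first because $A\le B$ and $e^A\ge1$. The market may be unbalanced, the lists may be incomplete, and different women may have different distributions.

We keep the starting point of~\cite{GMM}. We condition on a run of deferred acceptance, and look for \emph{separators}, which are places where the ranking of the men can be cut so that no woman has stable partners on both sides. Two changes make the proof short.
\begin{itemize}
\item \emph{One separator is enough.} In~\cite{GMM}, the woman's husband $m_n$ is enclosed in a block between two separators. But the men of index above $n$ whom she prefers to $m_n$ can be counted directly. This removes the upper separator, and with it the blocks.
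\item \emph{Step to the nearest obstruction.} The greedy algorithm of~\cite{GMM} searches for the lower separator by jumping past the \emph{farthest} obstruction. Finding that obstruction reveals information about the lists that later jumps will use. The analysis therefore tracks conditional laws from jump to jump, proves stochastic domination by an auxiliary random walk, and applies Wald's identity. We step past the \emph{nearest} obstruction, which reveals nothing about the lists beyond it. The largest expected distance $f$ to a separator then satisfies $f\le B+(1-e^{-A})f$, and this inequality replaces the algorithm and its whole analysis.
\end{itemize}

Our proof of Theorem~\ref{thm:gap} also bounds the number of persons with several stable partners.

\begin{restatable}{theorem}{thmunique}\label{thm:unique}
Let all lists be complete and independent, the women's regular and the men's uniform. Let $Z$ be the number of men with several stable partners, which is also the number of such women. For every integer $K\ge1$,
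\[\E[Z]\le\Gamma\,(2K+1+\ln N)+NMW\sum_{k\ge K}u_k.\]
In particular, suppose that $M+W\to\infty$ and that $u_k\le v_k$ for a fixed sequence $(v_k)$. If $\sum_k k^2v_k<\infty$, then $\E[Z]=o(M+W)$. If $v_k=\exp(-\Omega(k))$, then $\E[Z]=O(\ln(M+W))$.
\end{restatable}

The second theorem of~\cite{GMM} states that $\E[Z]=o(M+W)$ under exponential decay, and its proof gives $O(\ln^2N)$ in balanced markets. That proof needs an exponential tail bound for blocks, obtained with generating functions. Here expectations suffice.

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:gap} that we know is that of Gimbert, Mathieu and Mauras~\cite[Section~2 and Appendix~A]{GMM}. Several of our ingredients are theirs: separators and the counting argument of Lemma~\ref{lem:window}, the conditioning and the use of regularity in Subsection~\ref{sub:conditioning}, and the third term of~\eqref{eq:three}. We prove all of these again in the form we need, so no result of~\cite{GMM} is assumed.

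After the conditioning, finding a separator amounts to finding a point that is not covered by a family of independent random intervals. Junior, Machado and Zuluaga~\cite{JMZ} studied such coverings under the names of firework and reverse firework processes, and Gallo, Garcia, Junior and Rodr\'iguez~\cite{GGJR} related them to renewal processes. Lemma~\ref{lem:distance} is a first-step renewal argument of this kind, for intervals that need not be identically distributed. The proof of Lemma~\ref{lem:successor} considers the first woman on a man's list who prefers him to her partner. This is the standard device from the theory of rotations~\cite{GI}, and a related blocking pair argument appears in~\cite{GMM}.

In balanced markets with complete uniform lists, a woman typically has on the order of $\ln N$ stable partners~\cite{KMP}. Short lists~\cite{IM} or unequal sides~\cite{AKL} make stable partners almost always unique. Holzman and Samet~\cite{HS} gave deterministic bounds on ranks in stable matchings when the lists on each side are similar, and Wang~\cite{Wang} applied them to Mallows preferences. Hoffman, Levy and Mossel~\cite{HLM} used cutpoints to show that the Mallows model has exponentially many stable matchings. These last three works concern correlation on both sides, whereas Theorem~\ref{thm:gap} leaves the men's lists unrestricted.

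\section{Bounded gaps: Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

\thmgap*

Subsection~\ref{sub:windows} bounds a woman's gap by the size of a \emph{window} in her list, defined by one separator. Subsection~\ref{sub:conditioning} derives two probability estimates from regularity. Subsection~\ref{sub:distance} bounds the distance to the separator, and Subsection~\ref{sub:together} counts the men in the window. With Section~\ref{sec:unique} in mind, we allow the men's lists to be random too, provided that all $M+W$ lists are independent. Fixed lists are a special case.

We run deferred acceptance as follows. While some single man has not exhausted his list, the one of smallest index proposes to the next woman on his list. Each woman holds her favorite acceptable proposer so far and rejects the others. Let $\mu$ be the final matching. The words \emph{married}, \emph{husband} and \emph{wife} always refer to $\mu$. The only outside result we use is the following classical one.

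\begin{theorem}[Adapted from \cite{GS,GSo}; see also \cite{GI}]\label{thm:classical}
The matching $\mu$ is stable. Every stable matching $\nu$ leaves the same persons single as $\mu$, and satisfies $\nu(w)\succeq_w\mu(w)$ for every woman $w$.
\end{theorem}

For a given $t$, at most $k$ pairs $(i,j)$ satisfy $i\le t<j$ and $j-i=k$. Hence, summing over pairs $(i,j)$,
\begin{equation}\label{eq:pairs}
\sum_{i\le t<j}u_{j-i}\le A\qquad\text{and}\qquad\sum_{i\le t<j}(j-i)\,u_{j-i}\le B.
\end{equation}

\subsection{Separators and windows}\label{sub:windows}

\begin{definition}[Separator, window]
Let $0\le t\le M$. An index $i\le t$ \emph{crosses} $t$ if $m_i$ is married and his wife prefers to him some $m_j$ with $j>t$. We call $t$ a \emph{separator} if no index crosses it. Let $\ell(t)$ be the largest separator that is at most $t$; it exists because $0$ is a separator. The \emph{window} of a woman $w$ with husband $m_n$ is the set of men
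\[G_w=\{m:\ m_j\succeq_w m\succ_w m_n\text{ for some }j>\ell(n-1)\}.\]
\end{definition}

\begin{lemma}\label{lem:window}
If $\nu$ is a stable matching and $\nu(w)\succeq_w m\succ_w\mu(w)$, then $w$ is married and $m\in G_w$. In particular, the gap of a married woman $w$ is at most $|G_w|$.
\end{lemma}

\begin{proof}
Since $\nu(w)\ne\mu(w)$, Theorem~\ref{thm:classical} shows that $w$ is married, say to $m_n$. Let $l=\ell(n-1)$, and let $S$ be the set of married men of index at most $l$. In $\nu$, the $|S|$ wives of these men do at least as well as in $\mu$. As $l$ is a separator, their partners in $\nu$ have index at most $l$, and so belong to $S$. These women thus take up all of $S$, and $w$ is not one of them. Therefore $\nu(w)$ is a married man outside $S$. His index exceeds $l$, which gives $m\in G_w$.

When $\nu(w)$ is the best stable partner of $w$, the number of such men $m$ is her gap.
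\end{proof}

\subsection{Conditioning on the run of deferred acceptance}\label{sub:conditioning}

Let $\Run$ record the sequence of proposals and each woman's ranking of her acceptable proposers. It determines $\mu$. We write $\PH$ and $\EH$ for probability and expectation given $\Run$.

A possible record $h$ occurs exactly when each man's list starts with the women he proposes to in $h$, in that order, and each woman's list extends her ranking in $h$. Indeed, these conditions force the algorithm to repeat the steps of $h$ one by one. Each condition concerns a single person. So, \emph{given $\Run$, the lists are still independent, and a woman's list is conditioned only on her ranking of her acceptable proposers.}

\begin{lemma}\label{lem:regular}
Fix $\Run$, a married woman $w$, indices $i<j$ and a set $S$ of men. Let $E$ be the event that $m_i\succeq_w m$ for all $m\in S\cup\{\mu(w)\}$. If $\PH[E]>0$, then
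\[\PH[m_j\succ_w m_i\mid E]\le\frac{u_{j-i}}{1+u_{j-i}}.\]
\end{lemma}

\begin{proof}
Since $E$ can occur, $m_i$ is acceptable to $w$. Let $T$ consist of $m_i$, her acceptable proposers, and the men of $S$ whom she finds acceptable. Her best proposer is $\mu(w)$, so $E$ says that $m_i$ comes first in her ranking of $T$. Condition further on this ranking, which includes all that $\Run$ says about her list. If $m_j$ is unacceptable or belongs to $T$, he does not beat $m_i$. Otherwise, by Definition~\ref{def:regular}, he does so with probability at most $\P[m_j\succ_w m_i]\le u_{j-i}/(1+u_{j-i})$. Averaging over the rankings of $T$ proves the lemma.
\end{proof}

We use the lemma twice. With $S=\emptyset$, it gives, for every married woman $w$ and all $i<j$,
\begin{equation}\label{eq:inversion}
\PH[m_j\succ_w m_i\succeq_w\mu(w)]\le u_{j-i}.
\end{equation}
Next, let $m_i$ be married and $i\le t$. Apply the lemma to his wife for $j=t+1,\dots,M$ in turn, with $S=\{m_{t+1},\dots,m_{j-1}\}$. By the chain rule, $i$ fails to cross $t$ with probability at least $\prod_{j>t}(1+u_{j-i})^{-1}$. The wives' lists are independent, and the index of a single man never crosses $t$. Hence, by $1+u\le e^u$ and~\eqref{eq:pairs},
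\begin{equation}\label{eq:separator}
\PH[t\text{ is a separator}]\ge\prod_{i\le t<j}(1+u_{j-i})^{-1}\ge e^{-A}.
\end{equation}

\subsection{Analyzing the distance to a separator}\label{sub:distance}

\begin{lemma}\label{lem:distance}
For every $0\le t\le M$, we have $\EH[t-\ell(t)]\le Be^A$.
\end{lemma}

\begin{proof}
Fix $\Run$, put $f(t)=\EH[t-\ell(t)]$, and choose $t\in\{0,\dots,M\}$ that maximizes $f$. If $t$ is a separator, then $t-\ell(t)=0$. Otherwise, let $I$ be the \emph{largest} index that crosses $t$.

If $I=i$, then $i$ crosses each of $i,i+1,\dots,t$, so $\ell(t)=\ell(i-1)$. The event $\{I=i\}$ depends only on the lists of the wives of $m_i,\dots,m_t$, while $\ell(i-1)$ depends only on those of the wives of $m_1,\dots,m_{i-1}$. The two are therefore independent, and
\[f(t)=\sum_{i\le t}\PH[I=i]\,(t-i+1)+\sum_{i\le t}\PH[I=i]\,f(i-1).\]
By~\eqref{eq:inversion} applied to the wife of $m_i$, we have $\PH[I=i]\le\sum_{j>t}u_{j-i}$. Since $t-i+1\le j-i$ for $j>t$, the first sum is at most $B$ by~\eqref{eq:pairs}. The second is at most $(1-e^{-A})f(t)$, by~\eqref{eq:separator} and the choice of $t$. Thus
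\[f(t)\le B+(1-e^{-A})f(t).\]
As $f(t)$ is finite, $f(t)\le Be^A$.
\end{proof}

\subsection{Putting the estimates together}\label{sub:together}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix $\Run$ and a woman $w$ with husband $m_n$, and let $l=\ell(n-1)$. A man of $G_w$ has an index strictly between $l$ and $n$, or above $n$, or at most $l$. Counting the three kinds separately gives
\begin{equation}\label{eq:three}
\begin{split}
|G_w|\le(n-1-l)&+\#\{j>n:\ m_j\succ_w m_n\}\\
&+\#\{(i,j):\ i\le l<j,\ m_j\succ_w m_i\succ_w m_n\}.
\end{split}
\end{equation}
The first term has expectation at most $Be^A$ by Lemma~\ref{lem:distance}. The value of $l$ depends only on the lists of the wives of $m_1,\dots,m_{n-1}$, so it is independent of the list of $w$. For each value of $l$, the other two terms have expectation at most $A$ each, by~\eqref{eq:inversion} and~\eqref{eq:pairs}. Hence
\begin{equation}\label{eq:window}
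\EH\bigl[|G_w|\bigr]\le Be^A+2A=\Gamma.
\end{equation}
By Lemma~\ref{lem:window}, the same bound holds for the gap of $w$. By Theorem~\ref{thm:classical}, she has a stable partner exactly when she is married. Averaging over the records $\Run$ in which she is married finishes the proof.
\end{proof}

\section{Uniform lists for men: Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

\thmunique*

We show that a man can have several stable partners only if he lies in the window of one particular woman, who is uniformly distributed in a large set. The theorem then follows from~\eqref{eq:window}.

For a man $m$, let $C_m=\{w: m\succ_w\mu(w)\}$ be the set of women who prefer him to their outcome in $\mu$. Note that $m\in G_w$ implies $w\in C_m$. Let $\mathcal F$ consist of $\Run$ and all the women's lists. It determines every $C_m$ and every $G_w$.

\begin{lemma}\label{lem:successor}
We have $\displaystyle\E[Z\mid\mathcal F]\le\sum_{w\ \mathrm{married}}\ \sum_{m\in G_w}\frac1{|C_m|}$.
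\end{lemma}

\begin{proof}
Suppose that $m$ has several stable partners, and take a stable matching $\nu$ with $\nu(m)\ne\mu(m)$. By Theorem~\ref{thm:classical}, $\nu(m)\in C_m$. Let $w$ be his favorite woman in $C_m$. Either $w=\nu(m)$, or he prefers $w$ to $\nu(m)$ and stability gives $\nu(w)\succ_w m$. In both cases $\nu(w)\succeq_w m\succ_w\mu(w)$. By Lemma~\ref{lem:window}, $w$ is married and $m\in G_w$.

So $Z$ is at most the number of pairs $(m,w)$ such that $m\in G_w$ and $w$ is the favorite of $m$ in $C_m$. Now $m$ has not proposed to any woman of $C_m$, since each woman ends with her best proposer. Given $\mathcal F$, he ranks the women he has not proposed to uniformly at random. Each woman of $C_m$ is therefore his favorite in that set with probability $1/|C_m|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
A person has several stable partners exactly when he or she belongs to a couple of $\mu$ that some stable matching splits. Thus $Z$ also counts the women with several stable partners.

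Let $\mathcal K$ be the event that every woman prefers $m_i$ to $m_j$ whenever $j-i\ge K$. By the union bound, $\mathcal K$ fails with probability at most $MW\sum_{k\ge K}u_k$. Since $Z\le N$, this accounts for the last term of the bound.

Label the $N$ married women $w_1,\dots,w_N$ by decreasing index of their husbands. This labeling is determined by $\Run$. Suppose that $\mathcal K$ holds, that $w_s$ has husband $m_n$, and that $m_i\in G_{w_s}$. She prefers $m_i$ to $m_n$, so $i<n+K$. For $r\le s-2K$, the husband of $w_r$ has index at least $n+2K>i+K$, so $w_r\in C_{m_i}$. Hence $|C_{m_i}|\ge\max(1,s-2K)$. As $\mathcal K$ is determined by $\mathcal F$, Lemma~\ref{lem:successor} and~\eqref{eq:window} give
\[\E[Z\,\mathbf 1_{\mathcal K}]\le\sum_{s=1}^N\frac{\E\bigl[|G_{w_s}|\bigr]}{\max(1,s-2K)}\le\Gamma\,(2K+1+\ln N).\]
This proves the inequality.

Finally, put $P=M+W$, and suppose that $u_k\le v_k$ with $\sum_kk^2v_k<\infty$. Then $\Gamma$ is at most a constant $\Gamma_0$. For $\varepsilon>0$ and $K=\lceil\varepsilon P\rceil$,
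\[MW\sum_{k\ge K}u_k\le\varepsilon^{-2}\sum_{k\ge K}k^2v_k\longrightarrow0.\]
So $\limsup\E[Z]/P\le2\Gamma_0\varepsilon$ for every $\varepsilon>0$, that is, $\E[Z]=o(P)$. If $v_k=O(e^{-ck})$ for some $c>0$, then $K=\lceil(3/c)\ln P\rceil$ gives $\E[Z]=O(\ln P)$.
\end{proof}

\begin{thebibliography}{GGJR14}

\bibitem[AKL17]{AKL}
I.~Ashlagi, Y.~Kanoria and J.~D. Leshno.
Unbalanced random matching markets: The stark effect of competition.
\emph{Journal of Political Economy}, 125(1):69--98, 2017.

\bibitem[DGS87]{DGS}
G.~Demange, D.~Gale and M.~Sotomayor.
A further note on the stable matching problem.
\emph{Discrete Applied Mathematics}, 16(3):217--222, 1987.

\bibitem[GGJR14]{GGJR}
S.~Gallo, N.~L. Garcia, V.~V. Junior and P.~M. Rodr\'iguez.
Rumor processes on $\mathbb N$ and discrete renewal processes.
arXiv:1401.0841, 2014.

\bibitem[GI89]{GI}
D.~Gusfield and R.~W. Irving.
\emph{The Stable Marriage Problem: Structure and Algorithms}.
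MIT Press, 1989.

\bibitem[GMM19]{GMM}
H.~Gimbert, C.~Mathieu and S.~Mauras.
Two-sided matching markets with correlated random preferences.
arXiv:1904.03890, first posted 2019. Section numbers refer to the revised version with this title.

\bibitem[GS62]{GS}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[GS85]{GSo}
D.~Gale and M.~Sotomayor.
Some remarks on the stable matching problem.
\emph{Discrete Applied Mathematics}, 11(3):223--232, 1985.

\bibitem[HLM23]{HLM}
C.~Hoffman, A.~Levy and E.~Mossel.
Stable matchings with correlated preferences.
arXiv:2312.14813, 2023.

\bibitem[HS14]{HS}
R.~Holzman and D.~Samet.
Matching of like rank and the size of the core in the marriage problem.
\emph{Games and Economic Behavior}, 88:277--285, 2014.

\bibitem[IM15]{IM}
N.~Immorlica and M.~Mahdian.
Incentives in large random two-sided markets.
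\emph{ACM Transactions on Economics and Computation}, 3(3), 2015.

\bibitem[JMZ10]{JMZ}
V.~V. Junior, F.~P. Machado and M.~Zuluaga.
Rumour processes on $\mathbb N$.
arXiv:1011.0355, 2010.

\bibitem[KMP90]{KMP}
D.~E. Knuth, R.~Motwani and B.~Pittel.
Stable husbands.
\emph{Random Structures \& Algorithms}, 1(1):1--14, 1990.

\bibitem[RP99]{RP}
A.~E. Roth and E.~Peranson.
The redesign of the matching market for American physicians: Some engineering aspects of economic design.
\emph{American Economic Review}, 89(4):748--780, 1999.

\bibitem[Wan26]{Wang}
B.~Wang.
Random matching markets with correlated preferences.
arXiv:2603.24526, 2026.

\end{thebibliography}

\end{document}
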